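\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Int}{int}

\title{Projective threefolds as pseudoconvex domains in $\C^3$,\\
and the conjecture of Huang and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}
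\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We prove that every smooth projective threefold becomes biholomorphic to a
pseudoconvex domain in $\C^3$ once a suitable closed pluripolar set is removed.
Consequently the canonical system of any such threefold is the Bergman space of
a pseudoconvex domain in $\C^3$. In particular, there is a pseudoconvex domain
in $\C^3$ whose Bergman metric has positive constant holomorphic sectional
curvature. This disproves a conjecture of Huang and Li.
\end{abstract}

\section{Introduction}

The Bergman space $A^2(U)$ of a domain $U\subset\C^n$ consists of the square
integrable holomorphic functions on $U$. Regarded as a space of $n$-forms, it is
a biholomorphic invariant. Wiegerinck \cite{W} showed that its dimension is $0$
or $\infty$ when $n=1$, and that it can be any positive integer when $n=2$. His
examples are not pseudoconvex. The dichotomy was later confirmed for several
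classes of pseudoconvex domains \cite{J,PZ,GHH}, but Yuan \cite{Y} recently
showed that it fails in general. He obtained dimension one in $\C^2$, and every
finite dimension in $\C^n$ for $n\ge3$. The $p$-Bergman analogue is studied in
\cite{BGN,BN}.

Yuan's domains have no Bergman metric, since their Bergman spaces do not
separate directions. They therefore leave open the geometric form of the
question. Huang and Li \cite{HL} proved that positive constant holomorphic
sectional curvature of the Bergman metric forces finite dimension, and they
proposed the following.

\begin{conjecture}[Huang--Li \cite{HL,HL2}]\label{conj}
No pseudoconvex domain in $\C^n$ has a well-defined Bergman metric of positive
constant holomorphic sectional curvature.
\end{conjecture}

Such metrics exist on non-pseudoconvex domains \cite{HL,HK,BGNX,HMZ} and on Stein
hypersurfaces of $\C^{n+1}$ \cite{HL2}. The natural Stein examples are Zariski
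open subsets of projective manifolds with holomorphic $n$-forms. These cannot be
domains in $\C^n$, because their intersection forms do not vanish. Yuan
transplants Stein manifolds into $\C^n$ by the Runge tubes of
Forstneri\v{c} and Wold \cite{FW}, and this requires a planar direction. For
other recent work on embeddings in equal dimension, see \cite{GP}.

The Bergman space does not see closed pluripolar sets. We show that in dimension
three, removing such a set overcomes every obstruction.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective threefold and let $X_0\subset X$ be a
nonempty Zariski open set. There is a closed pluripolar set
$A\supset X\setminus X_0$ such that $X\setminus A$ is biholomorphic to a
pseudoconvex domain $\Omega\subset\C^3$. The biholomorphism identifies
$A^2(\Omega)$ isometrically with $H^0(X,K_X)$.
\end{theorem}

\begin{theorem}\label{thm:HL}
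There is a pseudoconvex domain in $\C^3$ whose Bergman metric is defined
everywhere and has positive constant holomorphic sectional curvature.
\end{theorem}

\begin{corollary}\label{cor}
For every $n\ge3$ there is a pseudoconvex domain in $\C^n$ whose Bergman space
is finite dimensional, is base-point free, and separates points and directions.
\end{corollary}

The embedding has the form $(z,w)$, where $z$ is a submersion to $\C$ and $w$
embeds each fiber of $z$ in $\C^2$. Section~\ref{sec:atlas} shows that fiber
embeddings given locally in $z$ can be glued, at the cost of removing thin
neighborhoods of finitely many fibers. Section~\ref{sec:cap} extends $z$ across
a convex cap in such a way that the old fibers gain only thin collars and
everything new is contractible. Section~\ref{sec:domain} starts the induction
and passes to the limit. The scheme of bumping and gluing is that of
Forstneri\v{c} \cite{F03}. Pushing a boundary away by automorphisms, instead of
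enlarging what it bounds, is an idea of Wold \cite{Wold}. Avoiding a compact set
by working inside a Fatou--Bieberbach domain is used in \cite{FW2}.

Our fibers must have dimension at least two, so the method says nothing about
domains in $\C^2$. Conjecture~\ref{conj} for $n=2$, and Yuan's question about
Bergman spaces of dimension $d\ge2$ in $\C^2$, remain open.

\begin{problem}
For which $n\ne3$ does Theorem~\ref{thm:main} hold for all projective manifolds
of dimension $n\ge2$?
\end{problem}

\section{Fibered sets and their atlases}\label{sec:atlas}

\subsection{Standard facts}

A \emph{part} of a compact set is a relatively open and closed subset. We use
freely the following facts from \cite{S}: the Oka--Weil theorem; Rossi's local
maximum principle; Shilov's theorem, by which a part $Y$ of the hull of $S$ is
the hull of $S\cap Y$; and Kallin's lemma, by which two polynomially convex sets
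separated by a real hyperplane have a polynomially convex union. We also need
three further results.

\medskip\noindent
\textbf{(AL)} \cite{AL,FR,K}. Let $E\subset\C^n$ be compact, $n\ge2$. Let
$\Phi_t$, $t\in[0,1]$, be a path of injective holomorphic maps on a neighborhood
of $E$, with $\Phi_0=\mathrm{id}$ and every $\Phi_t(E)$ polynomially convex.
Then $\Phi_1$ is a uniform limit on $E$ of automorphisms of $\C^n$. If $n=3$ and
the $\Phi_t$ preserve the first coordinate, the automorphisms can be chosen to
preserve it.

\medskip\noindent
\textbf{(S)} \cite[Theorem 4.1]{F03}. Let $A,B$ be compact sets in a complex
manifold. Assume that $A\cup B$ has a basis of Stein neighborhoods and that
$\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. If $\gamma$ is
holomorphic and close to the identity on a given neighborhood of $A\cap B$, then
$\gamma\circ\alpha=\beta$ near $A\cap B$. Here $\alpha$ and $\beta$ are injective
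holomorphic maps on fixed neighborhoods of $A$ and $B$, which tend to the
identity with $\gamma$. If $\gamma$ preserves a submersion defined near
$A\cup B$, then $\alpha$ and $\beta$ can be chosen to preserve it.

\medskip\noindent
\textbf{(FB)} Two disjoint closed balls in $\C^2$ lie in disjoint Runge domains
$\Omega_0,\Omega_1$, both biholomorphic to $\C^2$, such that $E_0\cup E_1$ is
polynomially convex whenever $E_i\subset\Omega_i$ are. Indeed, take an
automorphism with two attracting fixed points. Their basins are Runge and
biholomorphic to $\C^2$ \cite{RR}, and a high iterate maps $E_0,E_1$ into
disjoint balls. By (AL), the given balls can be moved into these basins.

\subsection{Atlases}

A \emph{fibered set} $(L,z)$ is a compact set $L$ in a complex threefold together
with a holomorphic function $z$ near $L$ such that $dz\neq0$. We write
$L_c=L\cap\{z=c\}$ and $L_Q=L\cap z^{-1}(Q)$.

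Let $Y$ be a compact subset of a fiber of $z$. A \emph{chart} of $Y$ is a
holomorphic map $G$ to $\C^2$, defined on a neighborhood of $Y$ in the threefold,
such that $(z,G)$ is injective and $G(Y)$ is polynomially convex. A chart makes a
neighborhood of $Y$ a product, and two charts that agree on the fiber are joined
by a segment of charts. Hence paths of charts may be constructed within the
fiber.

\begin{lemma}\label{lem:stable}
Let $G_t$ be a path of charts of $Y$, defined on an open set $\NN$. There is a
neighborhood $\NN'$ of $Y$ with the following property. Every map close to some
$G_t$ on $\NN$ is a chart of every $\OO(\NN)$-convex compact set
$Y'\subset\NN'$ lying in a fiber.
\end{lemma}

\begin{proof}
Fix $t$, and take a polynomially convex neighborhood $T$ of $G_t(Y)$ near which
$G_t$, restricted to the fiber, has an inverse with values in $\NN$. For nearby
fibers and nearby maps the inverse is still defined near $T$, and the image of
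$Y'$ lies in $T$. By the Oka--Weil theorem the inverse takes the hull of this
image into the $\OO(\NN)$-hull of $Y'$, which is $Y'$. Uniformity in $t$ follows
by compactness.
\end{proof}

The same proof applies to injective maps into $\C^3$ in place of charts.

Let $Y=P\sqcup N$ be a partition into parts. For charts $G,G'$ of $Y$ we write
\[
 G\approx_P G'
\]
if they are joined by a path of charts which is constant near $P$ and which, at
some time, maps $P$ and $N$ to opposite sides of a real hyperplane. Either part
may be empty.

Let $P,N_1,\dots,N_k$ be disjoint compact sets in a fiber, with charts
$G,g_1,\dots,g_k$. To \emph{place} the sets $N_i$ means to use $G$ on $P$ and
$a_i+\varepsilon g_i$ on $N_i$, where the $a_i$ are distinct points outside
$G(P)$ and $\varepsilon$ is small. This gives a chart of the union. Since
$\C^2\setminus G(P)$ is connected, any two placements are related by
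$\approx_P$. A \emph{box} is a compact subset of a fiber that is convex in some
holomorphic coordinates defined near it.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $G\approx_{P_1}G'$ and $G'\approx_{P_2}G''$, then
$G\approx_{P_1\cap P_2}G''$.
\item Let $G$ be a chart of $P\sqcup Q_1\sqcup\dots\sqcup Q_k$, where the $Q_i$
are boxes. Then $G$ is related by $\approx_P$ to a chart that places the boxes by
their own coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the separation needs proof. Let $N_i=Y\setminus P_i$. Starting from
$G'$, separate $N_1$ from $P_1$ along the first path, and translate $N_1$ very
far away. Then follow the second path on $P_1$ alone, until $N_2\cap P_1$ is
separated from $P_1\cap P_2$. Finally shrink the two displaced sets and move
them to a common half-space far from $P_1\cap P_2$.

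(ii) Contract each box towards one of its points. The union stays polynomially
convex. On a small enough box, $G$ is close to an affine map, and $GL_2(\C)$ is
connected.
\end{proof}

Let $(L,z)$ be a fibered set and let $K\subset L$ be compact. A
\emph{$K$-atlas} consists of finitely many open sets $U_a\subset\C$ covering
$z(L)$, and maps $G_a$ holomorphic near $L_{\overline U_a}$, such that:
\begin{itemize}
\item $G_a$ is a chart of $L_c$ for each $c\in\overline U_a$;
\item for each $c\in\overline U_a\cap\overline U_b$ we have $G_a\approx_PG_b$ on
$L_c$, for some part $P\supset K_c$.
\end{itemize}
The $G_a$ then agree near $K$. They define a map $w$ there, and $(z,w)$ is
injective near $K$. Lemma~\ref{lem:stable} and compactness give the following
stability property.

\medskip\noindent
$(\ast)$ \emph{Let $V'\supset L$ be open. There are neighborhoods $V$ of $L$ and
$K^+$ of $K$ such that the same $G_a$ satisfy both conditions on every
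$\OO(V')$-convex compact subset $Y$ of a fiber of $V$, with
$P\supset Y\cap K^+$.}

\subsection{Gluing the charts}

From now on $M$ is a Stein threefold. A \emph{compact domain} is a compact set
$L=\{\rho\le0\}\subset M$, where $\rho$ is smooth and strictly plurisubharmonic
near $L$ and $d\rho\ne0$ on $\partial L$.

\begin{proposition}\label{prop:glue}
Let $L$ be a compact domain and let $(L,z)$ have a $K$-atlas. There is a finite
set $\Lambda\subset\C$ with the following property. For every small $\delta>0$
there is a compact set $K'$ with pseudoconvex interior such that
\[
 K\subset K'\subset L,\qquad
 L\setminus K'\subset\{\operatorname{dist}(z,\Lambda)<\delta\},
\]
and $(L,z)$ has a $K'$-atlas whose map $w'$ is as close as we like to $w$
near $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing from one chart to another.} Let
$c\in\overline U_a\cap\overline U_b$, and take a partition $L_c=P\sqcup N$ and a
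path as in the definition of an atlas. Let $S_0$ be a chart on the path that
separates $P$ from $N$. Define $S$ by translating $S_0(N)$ away from the
separating hyperplane, so far that a hyperplane separates $S(N)$ from all images
of $L_c$ along the path.

Let $G$ be $G_a$ or $G_b$. By (AL), some automorphism $\Psi$ is close to the
identity on $G(P)\cup S(N)$ and close to $S_0\circ G^{-1}$ on $G(N)$. It maps
$G(P)$ and $G(N)\cup S(N)$ into disjoint balls. Pulling back the domains in (FB),
we get $\Omega_0\supset G(P)$, $\Omega_1\supset G(N)\cup S(N)$, and a
biholomorphism $\Theta:\Omega_1\to\C^2$. On the second ball,
$\Theta\circ\Psi^{-1}$ is joined to the identity through embeddings with
polynomially convex image, by rescaling. Hence $\Theta G$ and $\Theta S$ are
joined by a path of charts of $N$.

The partition extends over a small disc $U$ about $c$, with $K_U\subset P$. For
$U$ small we have the following.

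\smallskip\noindent
\emph{If $R^-,R^+\subset U$ are disjoint closed rectangles, there is a
holomorphic family $\Xi_z$ of automorphisms of $\C^2$ such that
\[
 \theta=\Theta^{-1}\circ\Xi_z\circ\Theta\circ G
\]
is as close as we like to $G$ on a fixed neighborhood of $N_{R^-}$, and to $S$
on a fixed neighborhood of $N_{R^+}$.}
\smallskip

\noindent
To see this, enlarge the rectangles slightly and apply (AL) to
$(R^-\cup R^+)\times T$, where $T$ is a small polynomially convex neighborhood of
$\Theta G(N_c)$. Use the constant path over $R^-$ and the path above over $R^+$.
The images are polynomially convex by Lemma~\ref{lem:stable} in $\C^3$ and
Kallin's lemma.

\emph{Step 2: gluing.} Cover $z(L)$ by a square grid. Make it so fine that each
closed square lies in some $U_a$, whose chart we assign to the square, and each
closed edge $e$ lies in a disc $U$ of Step~1 for the two adjacent charts. Write
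$P_e,N_e,S_e$ for the corresponding data. Let $\Lambda$ be the set of vertices.
Over a small disc about $v\in\Lambda$, let $N_v$ be the union of the sets $N_e$
for the edges at $v$, and let $P_v$ be its complement. All the charts occurring
at $v$ agree near $P_v$. Put
\[
 D=L\setminus\bigcup_v\bigl(N_v\cap\{|z-v|<\delta/2\}\bigr),\qquad
 K'=L\setminus\bigcup_v\bigl(N_v\cap\{|z-v|<\delta\}\bigr).
\]
The interior of $K'$ is locally pseudoconvex, hence Stein, and for the same
reason $D$ has a basis of Stein neighborhoods.

Draw two very thin closed rectangles parallel to each edge, one on each side,
with their ends inside the discs of radius $\delta/2$. All these rectangles are
taken disjoint. Divide each lengthwise into three strips. Let $B$ be the union
of the sets $D\cap N_e$ over the rectangles. Let $A$ be $D$ with the sets $N_e$
over the open middle strips removed. Near $A$ define $F$ by the charts of the
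squares, using $S_e$ between the two middle strips along $e$. This is consistent,
because the charts agree on $P_e$. Near $B$ use the maps $\theta$ of Step~1,
with the outer strips as $R^\pm$.

The map $\gamma=(z,\theta)^{-1}\circ(z,F)$ preserves $z$ and is as close as we
like to the identity near $A\cap B$. By (S), the formulas $w'=F\circ\alpha$ and
$w'=\theta\circ\beta$ define a holomorphic map near $D$. It is a chart of each
$D_c$. Outside the rectangles this follows from Lemma~\ref{lem:stable}. Over a
rectangle, $w'$ maps $P_e$ and $N_e$ injectively onto polynomially convex subsets
of $\Omega_0$ and $\Omega_1$, and (FB) applies.

\emph{Step 3: the new atlas.} Use $w'$ outside the discs
$|z-v|\le0.6\,\delta$. Over $|z-v|<0.9\,\delta$ use the chart $H_v$ that equals
$w'$ near $P_v$ and equals the chart of one of the adjacent squares near $N_v$.
It remains to check that $w'\approx_{P_v}H_v$ over the annulus between these
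radii.

By Lemma~\ref{lem:moves}(i), the charts of the four squares at $v$ and the
charts $S_e$ are mutually related by $\approx_{P_v}$. By Lemma~\ref{lem:stable}
this persists on nearby fibers, and also after the map on $P_v$ is changed to
$w'$. Outside the rectangles, $w'$ is close to one of these charts. Over a
rectangle, join $\Xi_z$ and $\beta$ to the identity. This moves $N_e$ inside
$\Omega_1$ and leaves $P_e$ fixed, and it ends at a map close to one of these
charts.
\end{proof}

\section{Extension across a cap}\label{sec:cap}

Let $L=\{\rho\le0\}\subset L'=\{\rho'\le0\}$ be compact domains, with $\rho$ and
$\rho'$ strictly plurisubharmonic near $L'$. We call $L'$ a \emph{cap extension}
of $L$ if there are holomorphic coordinates $(\zeta,x,y)$ on an open set $U$ such
that:
\begin{itemize}
\item the \emph{cap} $L'\cap U\cap\{\Rea\zeta\le2\}$ is compact and convex, and
has interior points on $\{\Rea\zeta=0\}$;
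\item $L'\setminus L\subset U\cap\{\Rea\zeta<0\}$.
\end{itemize}

If a strictly plurisubharmonic exhaustion function has no critical values in
$[a,b]$, one can pass from its sublevel set at $a$ to that at $b$ by finitely
many cap extensions with arbitrarily small caps. This is Grauert's bump method
(cf.\ \cite[Section 5.10]{F17}). Near each point the function is strictly convex
in suitable coordinates, and one cuts off a cap by a hyperplane at a small fixed
depth. One then raises the level in small steps, using a partition of unity whose
supports are much smaller than this depth.

\begin{proposition}\label{prop:cap}
Let $(L,z)$ have a $K$-atlas, and let $L'$ be a cap extension of $L$ whose cap is
disjoint from $K$. Then there is a function $z'$ such that $(L',z')$ has a
$K$-atlas, with $(z',w')$ as close as we like to $(z,w)$ near $K$.
\end{proposition}

On the cap, $z'$ will be a polynomial composed with two automorphisms. The first
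cuts the curves $\{\zeta,z'=\mathrm{const}\}$ into discs. The second cuts the
fibers of $z'$ in the direction of $\zeta$.

\subsection{Cutting the curves}

\begin{lemma}\label{lem:far}
Let $f(u,t)$, $u\in\C^2$, be a polynomial of degree $d\ge1$ containing the
monomial $t^d$, and let $\Sigma=\{|u|\le C(1+|t|)^{1/2}\}$. Then $f$ is proper on
$\Sigma$. For $|c|$ large, $\Sigma\cap\{f=c\}$ is contained in $d$ disjoint
holomorphic graphs over a ball in the $u$-space, along which
$\partial_tf\ne0$.
\end{lemma}

\begin{proof}
On every region of this form, $f=at^d(1+o(1))$ as $t\to\infty$. Apply Rouch\'e's
theorem near each $d$-th root of $c/a$, for $|u|\le C'|c|^{1/2d}$.
\end{proof}

In this subsection $B\subset\C^3$ is compact and convex. We put
\[
 B^+=B\cap\{\Rea\zeta\ge0\},\qquad W=B\cap\{\Rea\zeta=0\}.
\]
Let $I$ be a closed interval of the imaginary axis whose interior contains the
projection of $\zeta(B)$. Fix $R_1\ge4$ with $B\subset\{|(\zeta,x,y)|<R_1/4\}$,
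and a convex neighborhood $V_1$ of $B^+$. Let $q$ be a generic polynomial of
degree at least two. Then $q$ has finitely many critical points, none of them on
$\{\Rea\zeta=0\}$; the set $\{q_x=q_y=0\}$ is finite over the $\zeta$-plane; and
the top-degree form of $q$ is nonzero on $\{\zeta=0\}$.

An open set $O\subset\C^3$ is \emph{admissible} if it is a finite disjoint union
$O_0\sqcup O_1\sqcup\dots\sqcup O_s$ of open sets with the following properties.
First, $O_0\subset V_1$. Second, for each $i\ge1$ there is a linear map $u_i$
that is a chart of every polynomially convex compact subset of a fiber of $q$ in
$O_i$. By Lemma~\ref{lem:stable}, any small ball about a noncritical point of $q$
can serve as such an $O_i$.

Given a polynomial $f$, a compact connected subset of a fiber of $(\zeta,f)$ is
\emph{plain} if it is disjoint from $W$ and lies in an open disc holomorphically
embedded in that fiber, along which $d\zeta\wedge df\ne0$. Compact connected
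subsets of nearby fibers that lie near a plain set are again plain.

\begin{lemma}\label{lem:curves}
After a unitary change of $(x,y)$, there are a polynomial automorphism $H$
preserving $\zeta$, as close as we like to the identity on $B^+$, and an
admissible set $O$ with $H(B^+)\subset O_0$, such that the following holds. The
polynomial $f=q\circ H$ contains the monomial $x^{\deg f}$, and every component
of a fiber of $(\zeta,f)$ in $\{\zeta\in I,\ |y|\le R_1\}$ is either plain or
mapped by $H$ into $O$.
\end{lemma}

\begin{proof}
Call a closed convex set $E$ with $W\subset E\subset\{\zeta\in I\}$ \emph{good}
for $(H,O)$ if the last assertion holds for the fibers in $E$. This property
passes to smaller such sets.

Choose affine functions $\ell_1,\dots,\ell_k$, with $|\ell_j|<1$ on $B^+$, such
that
\[
 \{\zeta\in I,\ |(x,y)|\le2R_1,\ |\ell_1|\le1,\dots,|\ell_k|\le1\}\subset V_1.
\]
Take their $(x,y)$-parts generic. This set is good for $(\mathrm{id},V_1)$. We
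shall drop the constraints $|\ell_j|\le1$ one at a time. After that we choose
generic unitary coordinates $(x,y)$, restrict to the set $|x|,|y|\le R_1$, and
drop the constraint $|x/R_1|\le1$. It suffices to describe one step.

Suppose that the compact set $E=E'\cap\{|\ell|\le1\}$ is good for $(H,O)$, and let
$f=q\circ H$. Use affine coordinates $(\zeta,\ell,t)$. Then $t$ is bounded on $E'$,
where we take $t=y$ in the last step, and we may assume that $f$ contains
$t^{\deg f}$. Multiplying $\ell$ by a constant slightly larger than $1$, we may
also assume that
\[
 T=\{d\zeta\wedge df=0\}\cap\{\zeta\in I,\ |\ell|=1\}
\]
is finite.

The union $Z$ of the non-plain components of fibers in $E$ is compact, and
$H(Z)\subset O$. Shrink $O$ around $H(Z\cup B^+)$ so that $\partial O$ misses
$H(T)$. Then add small balls about the points of $H(T)$ outside $O$. By
compactness there is $\eta>0$ such that each compact connected subset of a fiber
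lying within distance $\eta$ of $E$ is either mapped by $H$ into $O$, or is plain
and at distance at least $\eta$ from $W$.

Put $h(\zeta,\ell,t)=(\zeta,\ell,t+\ell^m)$. We claim that $E'$ is good for
$(H\circ h,O)$ when $m$ is large. Note that $h\to\mathrm{id}$ on $B^+$. Let
$\Gamma$ be a component of a fiber of $(\zeta,f)$ in $h(E')$. The sets $h(E')$,
$m\ge2$, lie in a fixed region $\Sigma$ as in Lemma~\ref{lem:far}. That lemma
settles the case where $|f|$ is large on $\Gamma$, and shows that otherwise
$\Gamma$ lies in a fixed bounded set. The case where $\Gamma$ stays within $\eta$
of $E$ is settled by the choice of $\eta$.

If the claim fails, we therefore have a sequence $m\to\infty$ of offending
components $\Gamma_m$, containing points $p_m\to p$ at distance at least $\eta$
from $E$. Write $p_m=h(p_m')$ with $p_m'\in E'$. Since $\ell(p_m)^m$ is bounded,
$p_m'$ approaches $E$. Hence $\ell(p_m)^m$ is also bounded away from $0$, so
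$|\ell(p)|=1$ and $p\notin E'$.

Separate a small ball about $p$ from $E'$ by a real hyperplane. There is
$\omega\in\C^*$ such that translation of $t$ by positive multiples of $\omega$
keeps $E'$ on its own side. Inside the ball, $h(E')$ thus misses the set where
$\ell^m$ is a positive multiple of $\omega$, and $|\ell|\to1$ there. So a
connected subset of $h(E')$ in the ball has an $\ell$-projection whose diameter
tends to $0$. Since $f$ is monic in $t$, it follows that $\Gamma_m$ shrinks to
$p$. If $p\in T$, then $H(\Gamma_m)\subset O$ for large $m$. Otherwise $\Gamma_m$
is plain and stays away from $W$. This contradiction proves the claim.

Finally, the top-degree form of $f\circ h$ is a power of the linear part of
$\ell$. This gives the monomial required at the next step, and gives $x^{\deg f}$
at the end.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cap}}

\emph{Step 1: preliminary choices.} Let $V'$ be a thin Stein neighborhood of
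$L'$ given by a sublevel set of $\rho'$. Let $\chi\ge0$ be a smooth function on
$V'$ that equals $1$ on $U\cap\{\Rea\zeta\le\frac12\}$ and vanishes outside
$U\cap\{\Rea\zeta\le\frac34\}$. Fix $\kappa>0$ so small that $\rho'-\kappa\chi$
is strictly plurisubharmonic and $\{\rho'\le\kappa\chi\}$ is compact in $V'$.
Take $V\subset\{\rho'<\kappa/2\}$ as in $(\ast)$, with $V$ a sublevel set of
$\rho$. Put
\[
 B_0=L'\cap U\cap\{\Rea\zeta\le1\},\qquad
 A=L'\setminus\bigl(B_0\cap\{\Rea\zeta<\tfrac14\}\bigr).
\]
Then $A\subset L$, $A\cup B_0=L'$, and (S) applies to this pair.

Let $B$ be a compact convex neighborhood of $B_0$ with $B^+\subset V$, and let
$V_1\Subset V\cap U$ be a smoothly bounded strictly convex neighborhood of $B^+$.
The segment joining points of $W$ over the two ends of $\zeta(W)$ is the graph of
an affine function of $\zeta$. After an affine change of $(x,y)$ we may therefore
assume that $\zeta(W)\times\{0\}\subset W$.

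Approximate $z$ near $\overline V_1$ by a generic polynomial $q$. Since
$dz\neq0$, we have $q=z\circ\gamma_0$ with $\gamma_0$ close to the identity near
$\overline V_1$. Apply Lemma~\ref{lem:curves} to obtain $H$, $O$ and
$f=q\circ H$.

Let $\Sigma=\{|(\zeta,y)|\le2R_1(1+|x|)^{1/2}\}$. Choose $c_1$ so that
Lemma~\ref{lem:far} applies to $f$ for $|c|\ge c_1-1$, and so that $c_1-1$ exceeds
$|z|$ on $V$ and $|f|$ on $B^+$. Choose $R_2$ with $|f|>2c_1$ on
$\Sigma\cap\{|x|\ge R_2-1\}$. Put
\[
 \D=\{|x|\le R_2,\ |y|\le R_1\},\qquad
 \D_1=\{|x|\le R_2-1,\ |y|\le R_1-1\}.
\]

\emph{Step 2: systems of discs.} Consider the fibers of $(\zeta,f)$ in
$I\times\D$. The union $Z$ of their non-plain components is compact, contains
$W$, and satisfies $H(Z)\subset O$. Choose a compact neighborhood $Z_1$ of $Z$ in
$\C^3$, with $H(Z_1)\subset O$ and $|f|<c_1$ on $Z_1$. Take it so small that the
union $Z_2$ of the components meeting $Z_1$, which is compact, also satisfies
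$H(Z_2)\subset O$.

Let $Z_*$ be $Z$ or $Z_2$, let $\D_*\subset\Int\D$ be a closed bidisc, and let
$\Gamma$ be the fiber over $(\zeta_0,c_0)$. Only finitely many components of
$\Gamma\cap(\C\times\Int\D)$ meet $\C\times\D_*$. Those that do not lie in $Z_*$
are contained in plain sets, so they are discs by the maximum principle. In each
of these choose a closed disc whose interior contains the portion lying in
$\C\times\D_*$. Choose also a part $\Pi$ of $\Gamma$ that contains these discs and
misses $Z_*$.

Near the chosen discs there are coordinates $(\zeta,f,s)$ in which they are given
by $|s|\le1$. So the discs and the part $\Pi$ extend to the fibers in $\C\times\D$
over a small neighborhood of $(\zeta_0,c_0)$ in $\C^2$. We call this a
\emph{system}. If the neighborhood is small enough, then:
\begin{itemize}
\item the boundaries of the discs miss $\C\times\D_*$, and the discs cover
$\Pi\cap(\C\times\D_*)$;
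\item the points of the fibers in $\C\times\D_*$ not covered by the discs are as
close to $Z_*$ as we like;
\item for fixed $c$, the union of the discs over a closed rectangle in the
$\zeta$-plane is polynomially convex.
\end{itemize}
The last property follows from Lemma~\ref{lem:stable} in $\C^3$, because the
union of the discs in $\Gamma$ is polynomially convex.

Cover $I\times\{|c|\le2c_1\}$ by finitely many \emph{fine} systems, formed with
$(Z,\D_1)$, whose uncovered points lie in $Z_1$. All their discs lie in
$\C\times\D_2$ for some closed bidisc $\D_2$ with
$\D_1\subset\D_2\subset\Int\D$. Cover the same set by finitely many \emph{coarse}
systems, formed with $(Z_2,\D_2)$, whose discs miss $Z_1$ and whose uncovered
points are mapped by $H$ into $O$. We may assume that all the sets $\Pi$ are at
distance more than some $\eta>0$ from $B^+$.

\emph{Step 3: cutting in the direction of $\zeta$.} Let $\delta>0$ be small. A
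\emph{gap} for $c$ is a horizontal segment
$\{|\Rea\zeta|\le\delta,\ \Ima\zeta=\mathrm{const}\}$ over which all points of
$\Phi(B)\cap\{f=c\}$ are at distance less than $\eta$ from $W$. We construct an
automorphism $\Phi$ of $\C^3$, preserving $\zeta$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Phi$ is as close as we like to the identity on
$B\cap\{\Rea\zeta\ge\delta/2\}$;
\item $\Phi(B)\subset\Sigma$, and
$\Phi(B)\cap\{|f|\le2c_1\}\subset\{\Rea\zeta>-\delta/2\}\times\D_1$;
\item for $|c|\le2c_1$, every interval of heights of length $\delta$ contains a
gap.
\end{enumerate}

For $(\zeta_0,c)\in I\times\{|c|\le2c_1\}$, the polynomial $f(\zeta_0,\cdot,0)-c$
has finitely many zeros. By compactness there is $\mu>0$ such that for each such
$(\zeta_0,c)$, and some $\omega$ with $|\omega|=1$, the $\mu$-neighborhood of
\begin{equation}\label{eq:ray}
 \{(\zeta_0,s\omega,0):\eta/4\le s\le2R_2\}
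\end{equation}
misses $\{f=c\}$. Take $\delta$ and $\varepsilon R_1$ much smaller than $\mu$ and
$\eta$. Approximating a logarithm by a polynomial, we find a nowhere vanishing
entire function $\lambda$ with $\lambda(0)=1$ and
\[
 |\lambda(r)-1-(1-\varepsilon)r|<\varepsilon\qquad(|r|\le1+\varepsilon/2).
\]
Put
\[
 \Phi(\zeta,x,y)=\bigl(\zeta,\ \lambda(r)x+r^k,\ \lambda(r)y\bigr),
 \qquad r=e^{-m\zeta},
\]
where first $m$ and then $k$ is taken large.

Property (a) is clear. Where $|r|\le1+\varepsilon/2$ we have $|\lambda|\le3$. On
the rest of $B$, the second component of $\Phi$ tends to infinity with $k$ while
the third stays bounded. This gives (b).

For (c), choose $\omega$ as in \eqref{eq:ray} for a point $\zeta_0$ at the given
height. Within distance $2\pi/m$ of it there is a height at which $r^k$ is a
positive multiple of $\omega$ and $|\arg r-\pi|\le\pi/k$. Consider a point of $B$
over the corresponding segment, whose image has $|f|\le2c_1$. There are two
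cases.
\begin{itemize}
\item If $|r|\le1-\varepsilon/2$, then $r^k$ is negligible and $\lambda$ is within
$2\varepsilon$ of $[0,1]$. The image is close to the segment from $(\zeta,0,0)$ to
the point itself, hence close to $W$.
\item If $\bigl||r|-1\bigr|\le\varepsilon/2$, then $|\lambda|\le3\varepsilon$. The
image is either close to $(\zeta,0,0)$, hence to $W$, or within $\mu$ of the set
\eqref{eq:ray}, where $f\ne c$.
\end{itemize}
This proves (c). Note also that $df\ne0$ on $\Phi(B)$. This follows from
Lemma~\ref{lem:far} where $|f|$ is large, from the choice of $q$ for
$|\Rea\zeta|\le\delta$, and from (a) elsewhere.

\emph{Step 4: boxes.} Fix $c$ with $|c|\le2c_1$. Divide the strip
$|\Rea\zeta|\le\delta$, over the heights that occur in $B$, into cells of height
at most $2\delta$, using finitely many gaps. As $\delta$ is small, we can choose
for each cell a system defined near that cell and near $c$. We take the systems
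either all fine or all coarse. Let $J$ be a slightly smaller closed rectangle in
the cell. The unions of the discs over $J$ are boxes in $\{f=c\}$, and we call
them a \emph{fine} or \emph{coarse family} $\mathcal Q$.

By (a), (b) and (c), no point of $\Phi(B)\cap\{f=c\}\cap\Pi$ lies over the
boundary of the cell. We choose $J$ to contain the projections of all such points
over the cell. Then each box meets $\Phi(B)\cap\{f=c\}$ in a part of that set.
The remaining points are mapped by $H$ into $O$. We claim:
\begin{equation}\label{eq:convex}
 \text{if $Y\subset\Phi(B)\cap\{f=c\}$ is polynomially convex, so is }
 Y\cup\textstyle\bigcup\mathcal Q.
\end{equation}

Let $\widehat Y$ be the hull of this union. It lies in $\{f=c\}$ and in
$\{\Rea\zeta>-\delta\}\times\D$. Fix a cell and its set $\Pi$. Over a
neighborhood of the cell, $\widehat Y\cap\Pi$ is open and closed in $\widehat Y$.
Apply the local maximum principle to the functions $1/(\zeta-a)$. It shows that
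near the cell, the boundary of $\zeta(\widehat Y\cap\Pi)$ lies in the projection
of $(Y\cup\bigcup\mathcal Q)\cap\Pi$. So this boundary misses the boundary of the
cell. The latter is connected, and its left side is not in $\zeta(\widehat Y)$.
Hence it misses $\zeta(\widehat Y\cap\Pi)$ altogether.

The portion of $\widehat Y\cap\Pi$ over the cell is therefore a part of
$\widehat Y$. By Shilov's theorem it is the hull of the boxes over that cell,
which is their union. What remains of $\widehat Y$ is the hull of a part of $Y$.
This proves \eqref{eq:convex}.

\emph{Step 5: the function $z'$.} The map $\gamma_0H\Phi$ is as close as we like
to the identity on a fixed neighborhood of $A\cap B_0$. By (S) there are maps
$\alpha$ near $A$ and $\beta$ near $B_0$, close to the identity, with
$\gamma_0H\Phi\beta=\alpha$ near $A\cap B_0$. In particular
$\beta(B_0)\subset\Int B$. Define the submersion
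\[
 z'=z\circ\alpha\ \text{ near }A,\qquad
 z'=f\circ\Phi\circ\beta\ \text{ near }B_0.
\]
The maps $\beta$ and $\gamma_0$ are close to the identity on convex sets, so they
preserve polynomial convexity. Thus $Y=\Phi\beta(L'_c\cap B_0)$ is polynomially
convex.

A family $\mathcal Q$ divides $L'_c$ into parts of three kinds:
\begin{itemize}
\item the parts that $\Phi\beta$ maps into the boxes;
\item for $i\ge1$, the part $Y_i$ of what remains that $H\Phi\beta$ maps into
$O_i$;
\item the rest, $Y_0$, which contains $A\cap L'_c$.
\end{itemize}
Near $Y_0$ define $\varphi$ to be $\alpha$ near $A$ and $\gamma_0H\Phi\beta$ near
$B_0$. It takes values in $V$ and satisfies $z\circ\varphi=z'$. It is injective,
since both formulas are injective and change $\zeta$ only slightly.

Let $S$ be the union of $\varphi(Y_0)$ and of $\gamma_0H(Q)$ for any collection of
boxes $Q\in\mathcal Q$ with $H(Q)\subset O_0$. We claim that $S$ is
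$\OO(V')$-convex. Use a cut-off to extend $\alpha$, from a neighborhood of $A$, to
a diffeomorphism $\tilde\alpha$ of $V'$ that is $C^2$-close to the identity. The
function $\rho'\circ\tilde\alpha^{-1}-\kappa\chi$ is plurisubharmonic and is
nonpositive on $S$. Moreover the hull $\widehat S$ lies in $V\cap\{z=c\}$. Hence,
where $\chi=0$, the hull lies in $\alpha(A\cap L'_c)\subset S$. By the local
maximum principle, $\widehat S\cap U\cap\{\Rea\zeta\le\frac78\}$ lies in the
polynomial hull of $S\cap U\cap\{\Rea\zeta\le\frac78\}$. By \eqref{eq:convex},
the latter set is polynomially convex. This proves the claim. By $(\ast)$, it
follows that $G_a$ is a chart of $S$ when $c\in\overline U_a$.

\emph{Step 6: the atlas.} A family $\mathcal Q$ and an index $a$ now give a chart
of $L'_c$. Use $G_a\circ\varphi$ on $Y_0$. Place each $Y_i$ by
$u_i\circ H\Phi\beta$, and place the other parts by the coordinates of their
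boxes. If $Y_0$ is empty, no index is needed. The same formulas give charts of
nearby fibers. For $|c|>c_1$, the fiber $L'_c$ lies in $B_0$, and we place its
parts by the coordinates of the graphs in Lemma~\ref{lem:far}, which are boxes.
We take finitely many of these charts, using only fine families. It remains to
check the relation $\approx$, with a fixed part containing $K_c$.

A change of the index $a$ is handled by $(\ast)$: pull back the old path by
$\varphi$, with all placed parts kept far away. Now fix $a$. Adding further gaps
subdivides the boxes, and this preserves the class of the chart by
Lemma~\ref{lem:moves}(ii). So we may assume that two given fine families have the
same cells and the same rectangles $J$. Choose a coarse family with these cells
and rectangles, enlarging the latter if necessary.

Points not covered by fine boxes lie in $Z_1$ or near $B^+$, so they are not
covered by coarse boxes. Each fine box is connected and lies in $\C\times\D_2$.
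Hence it either lies in a coarse box, or misses the coarse boxes and is mapped by
$H$ into one $O_i$. In either case, by \eqref{eq:convex} and Step~5, the coarse
chart extends as a chart over the fine boxes. By Lemma~\ref{lem:moves}(ii), each
fine chart is related to the coarse chart, with a fixed part containing
$A\cap L'_c$. For $c_1<|c|\le2c_1$, the fine boxes cover $Y$ and lie in the graphs
of Lemma~\ref{lem:far}, and the same argument applies. Lemma~\ref{lem:moves}(i)
now shows that we have a $K$-atlas. Near $K$ we have $(z',w')=(z,w)\circ\alpha$.
\qed

\section{The construction of the domain in $\C^3$}\label{sec:domain}

Choose an affine Zariski open set $M\subset X_0$ with a regular, locally
biholomorphic map $(z_0,g):M\to\C\times\C^2$. Embed $M$ as a closed subvariety of
some $\C^\nu$, and let $\sigma=|\cdot|^2$. This function is real algebraic, so it
has finitely many critical values.

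\subsection{The first atlas}

Let $\pi=(x_1,x_2,x_3):M\to\C^3$ be a finite morphism. After a linear change of
coordinates, for each $j$ the critical values of $(x_1,\dots,x_j)$ lie in the zero
set of a polynomial $b_j(x_1,\dots,x_j)$ of positive degree that is monic in
$x_j$. For $x'\in\C^{j-1}$, let $\operatorname{St}(x')$ be the union of the
segments from $0$ to the roots of $b_j(x',\cdot)$. Let $T_0$ be a point, and put
\[
 T_j=\{(x',x_j):x'\in T_{j-1},\ x_j\in\operatorname{St}(x')\},
 \qquad \Delta=\pi^{-1}(T_3).
\]
By induction, using Lavrentiev's theorem on each star and a partition of unity on
$T_{j-1}$, polynomials are dense in $C(T_j)$. Thus $\Delta$ is a compact,
semialgebraic, $\OO(M)$-convex set of dimension at most three.

\begin{lemma}\label{lem:skeleton}
For a suitable regular function $z$, the fibered set $(\Delta,z)$ has an
$\emptyset$-atlas.
\end{lemma}

\begin{proof}
Let $S\subset\Delta$ be a semialgebraic submanifold, and consider a point where
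the maps $(x_1,\dots,x_j)|_S$ have locally constant rank. A complex line tangent
to $S$ there is annihilated successively by $dx_1$, $dx_2$ and $dx_3$, because
stars have real dimension one. Since $\pi$ is finite, no such line exists. So
$\Delta$ has a stratification by totally real manifolds.

Let $z$ be $z_0$ plus a small generic linear form on $\C^\nu$. By Sard's theorem,
on each stratum $z$ has real rank two outside a set of dimension at most one.
Hence each $\Delta_c$ is a finite graph. Let $\mathcal G$ be the convex set of
regular maps $G:M\to\C^2$ that are close enough to $g$, on a fixed neighborhood of
$\Delta$, for $(z,G)$ to be locally biholomorphic near $\Delta$.

Fix $c$. Suppose that $G=(G^1,G^2)\in\mathcal G$ is injective on $\Delta_c$, and
that
\begin{equation}\label{eq:period}
 \int_\gamma G^1\,dG^2\ne0\qquad\text{for all }0\ne\gamma\in H_1(\Delta_c,\Z).
\end{equation}
Then $G$ is a chart of $\Delta_c$. Indeed, if the hull of a finite graph of finite
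length is larger than the graph, then the difference is a complex curve of finite
area, whose boundary is a nonzero integral cycle in the graph
(\cite{Law}, \cite[Chapter 4]{S}). By Stokes' theorem this contradicts
\eqref{eq:period}.

The set $\Delta_c$ is $\OO(M)$-convex and has finite length, so regular functions
are dense in $C(\Delta_c)$. It follows that for each $\gamma\neq0$ the integral in
\eqref{eq:period} is not identically zero in $G$. Since $H_1(\Delta_c)$ has finite
rank, this remains true, for all $\gamma$ at once, on the space of maps of
sufficiently large bounded degree. In that space \eqref{eq:period} fails only on
countably many complex hypersurfaces. Injectivity fails only in real codimension
two, since pairs of points of $\Delta_c$ depend on two real parameters and each
pair imposes four conditions.

Therefore $\mathcal G$ contains charts of $\Delta_c$. Any two of them are joined
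by a path of charts: move each slightly, using Lemma~\ref{lem:stable}, and then
take a generic broken line. By compactness, finitely many elements of $\mathcal G$
form an $\emptyset$-atlas.
\end{proof}

Call an $\OO(M)$-convex compact set \emph{charted} if it has an $\emptyset$-atlas
for some function $z$. By $(\ast)$, every $\OO(M)$-convex compact set in a small
enough neighborhood of a charted set is charted.

\begin{proposition}\label{prop:start}
Every $\OO(M)$-convex compact subset of $M$ is charted.
\end{proposition}

\begin{proof}
We join a large polyhedron to a thin neighborhood of $\Delta$ through polyhedra
with transverse faces. Choose radii $r_1\ll r_2\ll r_3$, so that the preimage of
the corresponding polydisc contains the given set, and so that the roots of $b_j$
over the polydisc lie well inside $|x_j|<r_j$.

For $t\in[0,1]$ and $x'\in T_{j-1}$, consider the star-shaped planar domain
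\[
 t\operatorname{St}(x')+\{|x_j|<(1-t)r_j+t\varepsilon_j\}.
\]
It contains $\operatorname{St}(x')$, and its normalized Riemann map depends
continuously on $(t,x')$. Restrict to the preimage of a slightly smaller disc and
rescale. Approximate the map by a polynomial in $x_j$, and approximate the
coefficients on $T_{j-1}$ by polynomials in $x'$. We obtain polynomials
$f_{j,t}(x',x_j)$, continuous in $t$, with the following properties for $x'$ near
$T_{j-1}$. The component of $\{|f_{j,t}(x',\cdot)|\le1\}$ containing $0$ is a
continuously varying closed disc. It contains the roots of $b_j$ in its interior,
and $\partial f_{j,t}/\partial x_j\ne0$ on its boundary. For $t=1$ it lies within
$\varepsilon_j$ of the star. After slightly decreasing $r_j$, we may take
$f_{j,0}=x_j/r_j$.

Choose $\varepsilon_3$, then $\varepsilon_2$, then $\varepsilon_1$, each
sufficiently small. Starting from the polydisc, deform the first disc, then the
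second, then the third, and take preimages under $\pi$. This gives a continuous
family of $\OO(M)$-convex polyhedra $D_s$, each a part of a set
$\{|f_1|,|f_2|,|f_3|\le1\}$. The last one lies in as small a neighborhood of
$\Delta$ as we like, so it is charted by Lemma~\ref{lem:skeleton}. On the face
$|f_j|=1$ we have $b_j\ne0$, so $(x_1,\dots,x_j)$ is a submersion there. Hence the
differentials $df_j$ of the faces through any point are independent.

The set of $s$ for which $D_s$ is charted is open by $(\ast)$. To see that it is
closed, fix $s_0$ and put $\rho=\sum_j|f_j|^{2k}+\varepsilon\sigma$ for the
functions defining $D_{s_0}$, with $k$ large and then $\varepsilon$ small. Near
$D_{s_0}$ the function $\rho$ has no critical points in $\{\frac12\le\rho\le4\}$,
and
\[
 \{\rho\le\tfrac12\}\subset\Int D_{s_0},\qquad D_{s_0}\subset\{\rho<4\}.
\]
If $D_s$ is charted for some $s$ close to $s_0$, then so is
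$\{\rho\le\frac12\}$. By Proposition~\ref{prop:cap} with $K=\emptyset$, so is
$\{\rho\le4\}$, and hence so is $D_{s_0}$. Thus every $D_s$ is charted.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L_j=\{\sigma\le t_0+j\}$, where $t_0$ exceeds all critical values of
$\sigma$. By Proposition~\ref{prop:start}, $L_0$ has a $K_0$-atlas with
$K_0=\emptyset$.

Suppose that $(L_{j-1},z_{j-1})$ has a $K_{j-1}$-atlas, with map
$F_{j-1}=(z_{j-1},w_{j-1})$. By $(\ast)$, a slightly larger sublevel set has a
$K$-atlas, where $K$ is a compact neighborhood of $K_{j-1}$ in its interior. Pass
from this set to $L_j$ by cap extensions whose caps miss $K$. Applying
Proposition~\ref{prop:cap} at each of them, we get a function $z_j$ and a
$K$-atlas of $(L_j,z_j)$.

Let $\Lambda_j$ be the finite set given by Proposition~\ref{prop:glue}, enlarged
to be nonempty. Choose constants $a_j>0$ and $b_j'$ such that
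\[
 v_j=a_j\sum_{v\in\Lambda_j}\log|z_j-v|-b_j'
\]
is negative on $L_j$ and has $L^1(L_j)$-norm less than $2^{-j}$. Now apply
Proposition~\ref{prop:glue} with $\delta$ so small that $v_j\le-1$ on
$L_j\setminus K_j$, where $K_j=K'$. We obtain a $K_j$-atlas with
$K_{j-1}\subset\Int K_j$. Its map $F_j$ is injective near $K_j$, and is as close
as we like to $F_{j-1}$ on a fixed neighborhood of $K_{j-1}$.

If the approximations are close enough, $F_j$ converges to an injective
holomorphic map
\[
 F:M'=\bigcup_j\Int K_j\longrightarrow\C^3.
\]
The set $M'$ is an increasing union of Stein open subsets of $M$, so it is Stein.
For each $i$, the function $\sum_{j\ge i}v_j$ is plurisubharmonic on $\Int L_i$,
is integrable there, and equals $-\infty$ on $\Int L_i\setminus M'$. Since
$X\setminus M$ is analytic, $A=X\setminus M'$ is closed and pluripolar. In
particular $M'$ is connected, and $\Omega=F(M')$ is a pseudoconvex domain.

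The map $F$ identifies $A^2(\Omega)$ with the square integrable holomorphic
$3$-forms on $X\setminus A$. Such forms extend across closed pluripolar sets
\cite{Sic}, so this space is $H^0(X,K_X)$. \qed

\subsection{The Bergman metric}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
As in the Stein examples of \cite{HL2}, we use a double cover. Let
$p:X\to\PP^3$ be the double cover branched along a smooth surface of degree
$10$. Then $K_X=p^*\OO(1)$, and
\[
 H^0(X,K_X)=H^0(\PP^3,\OO(1))\oplus H^0(\PP^3,\OO(-4))=H^0(\PP^3,\OO(1)).
\]
Apply Theorem~\ref{thm:main} with $X_0$ the complement of the ramification
divisor. An orthonormal basis of $A^2(\Omega)$ corresponds to a system of
homogeneous coordinates on $\PP^3$. So $A^2(\Omega)$ is base-point free, and the
Bergman form is the pullback of a Fubini--Study form under the local
biholomorphism $p\circ F^{-1}$. It is therefore a K\"ahler metric of positive
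constant holomorphic sectional curvature.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\Omega$ be given by Theorem~\ref{thm:main} for a smooth sextic in $\PP^4$,
and let $C\subset\C^2$ be the affine part of a smooth plane quartic. Both
projective varieties have very ample canonical bundles. By
\cite[Corollary 1.2]{FW}, $C\times\C$ is biholomorphic to a domain in $\C^2$.
Applying this repeatedly, we embed the Stein manifold $\Omega\times C^{n-3}$ as a
domain in $\C^n$. Its Bergman space is the tensor product of the canonical systems
of the factors.
\end{proof}

\end{document}
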